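\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\fa}{\mathfrak a}\newcommand{\tG}{\tilde G}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cI}{\mathcal I_{\tilde P}}
\newcommand{\cM}{\mathcal M}\newcommand{\sM}{\mathsf M}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\HS}{\mathrm{HS}}
\newcommand{\disc}{\mathrm{disc}}\newcommand{\cusp}{\mathrm{cusp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

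\title{Absolute convergence of the fine spectral expansion\\
for covers of connected reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the fine spectral expansion of the trace formula for an adelic
covering group converges absolutely in trace norm, with a bound polynomial in
the level. For the discrete part we reach the optimal regularity: every
compactly supported $L^2$ function acts on the discrete spectrum by a
Hilbert--Schmidt operator. The latter result appears to be new for linear
groups as well.
\end{abstract}

\begin{flushleft}\small MSC classification: \textbf{11F72}, 11F70.\end{flushleft}

\tableofcontents

\section{Introduction}
Let $G$ be a connected reductive group over a number field $F$, and let
\[ 1\to\mu_m\to\tG\to G(\A)\to1 \]
be an adelic cover in the sense of \cite{Li1}. The case $m=1$ is allowed. The
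spectral side of the trace formula is a sum $J=\sum_\chi J_\chi$ over cuspidal
data. Extending Arthur's work \cite{Ar82}, W.-W.~Li proved
\cite[Corollaire 6.10]{Li3} that for each $\chi$ and each $\tilde K$-finite
$f\in C_c^\infty(\tG^1)$,
\begin{equation}\label{eq:Li}
J_\chi(f)=\sum_{M,L,w}c_{M,w}\int_{i(\fa_L^G)^*}
\tr\bigl(\cM_L(\tilde P,\lambda)M_{P|P}(w,0)\cI(\lambda,f)_\chi\bigr)\,d\lambda .
\end{equation}
Here $M\subset L$ are semi-standard Levi subgroups, $w\in W^L(M)_{\rm reg}$,
$P$ is any parabolic subgroup with Levi factor $M$, and
$c_{M,w}=|W_0^M||W_0^G|^{-1}|\det(w-1|\fa_M^L)|^{-1}$. The representation
$\cI(\lambda)$ is induced from the discrete spectrum of $\tilde M^1$. The terms
with $L=G$ define the discrete coefficients $a^{\tG}_\disc(\pi)$.

The estimates of \cite{Li3} are not uniform in $\chi$. Remarques 6.5 and 7.5
of that paper raise the questions of such uniformity and of the absolute
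convergence of the discrete part. We answer both.

By a \emph{level} we mean an open subgroup $K_0$ of $\tilde K_f$ which is
normal in $\tilde K$. Its \emph{index} is $N=[\tilde K_f:K_0]$. Let $\Delta$ be
the Laplacian of \S\ref{sec:prel}, and let $\|\cdot\|_1$ denote the trace norm.

\begin{theorem}\label{thm:main}
There are integers $c,k$ depending only on $G$, and a constant $C$, with the
following property. Let $K_0$ be a level of index $N$, and let $f$ be a smooth
bi-$K_0$-invariant function on $\tG^1$ all of whose derivatives are integrable.
Then
\begin{equation}\label{eq:main}
\sum_{M,L,w}\int_{i(\fa_L^G)^*}
\bigl\|\cM_L(\tilde P,\lambda)M_{P|P}(w,0)\cI(\lambda,f)\bigr\|_1\,d\lambda
\le CN^c\,\|(1+\Delta)^k*f\|_{L^1}.
\end{equation}
For every $f\in C_c^\infty(\tG^1)$, whether $\tilde K$-finite or not,
\[
J(f)=\sum_{M,L,w}c_{M,w}\int_{i(\fa_L^G)^*}
\tr\bigl(\cM_L(\tilde P,\lambda)M_{P|P}(w,0)\cI(\lambda,f)\bigr)\,d\lambda .
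\]
\end{theorem}

For the discrete part, neither derivatives nor a level are needed. Let $R$ be
the regular representation on $L^2(G(F)\backslash\tG^1)$, let $R_\disc$ be its
discrete part, and let $A(\tG^1)=L^2*L^2$ be the Fourier algebra \cite{Ey}.

\begin{theorem}\label{thm:disc}
For every compact set $\Omega\subset\tG^1$ there is a constant $C_\Omega$ such
that:
\begin{enumerate}
\item $\|R_\disc(h)\|_\HS\le C_\Omega\|h\|_{L^2}$ for all $h\in L^2(\tG^1)$
supported in $\Omega$;
\item for all $f\in A(\tG^1)$ supported in $\Omega$, the $J_\chi$ being
extended by continuity,
\[ \sum_\pi|a^{\tG}_\disc(\pi)|\,\|\pi(f)\|_1+\sum_\chi|J_\chi(f)|
\le C_\Omega\|f\|_A . \]
\end{enumerate}
\end{theorem}

The condition $f\in A(\tG^1)$ is already necessary for compact quotients and
functions of small support (Remark \ref{rem:opt}). For the terms with $L\ne G$
in \eqref{eq:main} we do not reach this endpoint, and we make no claim that $c$
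and $k$ are optimal.

For linear groups, the trace class property of $R_\disc(f)$ with $f$ smooth is
due to M\"uller \cite{Mu89,Mu98} and Ji \cite{Ji98}. These proofs lose
derivatives. Bounds of Weyl type under further hypotheses are found in
\cite{Ji99,Mu23}. The absolute convergence of the whole spectral side is due to
Finis, Lapid and M\"uller \cite{FLM}, after \cite{Mu02,MS}, and the twisted case
is treated in \cite{MWa}. As for covers, Kaplan \cite{Ka} discusses the transfer
of the estimates of \cite{Mu89} over totally imaginary fields, and Li notes in
\cite[Chapter 13]{Li21} that the analogue of \cite{FLM} is missing.

The earlier proofs describe the discrete spectrum by iterated residues and
normalize the local intertwining operators. Our estimates use neither step.
They rest on the following ingredients.
\begin{enumerate}
\item A Hilbert--Schmidt bound on truncated functions. This is the classical
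argument of Gelfand and Piatetski-Shapiro for cusp forms, with smoothness
replaced by an average over a split torus.
\item The constant terms of a square-integrable form satisfy recurrences which
express their values through values lower in the cusp. Its truncation therefore
gives an eigenvector of a non-self-adjoint Hilbert--Schmidt operator. In rank
one this is the outgoing condition of Lax and Phillips \cite{LP}. Counting
resonances by means of singular values and Fredholm determinants is a standard
method of scattering theory, going back to Melrose \cite{Me}.
\item The same operator counts the poles of the intertwining operators of
corank one, and this bounds their logarithmic derivatives on one side. The
trace formula supplies the other side. This use of positivity goes back to
Selberg; see also \cite{Mu02}.
\item The combinatorial formula for $\cM_L$ of \cite{FL,FLM}.
\end{enumerate}

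\paragraph{Organization of this article}
Notation and facts on truncation are collected in \S\ref{sec:prel}. The first
two ingredients occupy \S\ref{sec:HS} and \S\ref{sec:rec}, and Theorem
\ref{thm:disc} follows in \S\ref{sec:disc}. We count poles in
\S\ref{sec:poles} and prove Theorem \ref{thm:main} in \S\ref{sec:conv}.

\section{Preliminaries}\label{sec:prel}
\paragraph{Notation}
Unexplained notation is that of \cite{Li3}. Our reference for automorphic forms
is \cite{MW}, which includes covers. By restriction of scalars we assume
$F=\Q$. The group $G(F)$, the unipotent adelic subgroups and the groups
$A_{M,\infty}$ are viewed in $\tG$ through their usual splittings.

Since we work on $\tG^1$, we write $\fa_P$ for $\fa_P^G$. Put $W=W_0^G$ and
$r=\dim\fa_0$, and identify $\fa_0$ with its dual by the Killing form.
Parabolic subgroups are standard in \S\S\ref{sec:prel}--\ref{sec:rec}. Put
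\[ X_P=U_P(\A)M_P(F)\backslash\tG^1,\qquad X=X_G . \]
For $Q\subset P$, the constant term $\phi\mapsto\phi_Q$ has the formal adjoint
$\Theta_Q^P\Phi(x)=\sum_{\gamma\in Q(F)\backslash P(F)}\Phi(\gamma x)$.
A superscript $G$ is omitted. For a function $h$ on $\tG^1$ put
$\check h(x)=h(x^{-1})$ and $h^*=\overline{\check h}$.

By reduction theory, $X_P$ has a relatively compact open subset $O_P$ which
meets every orbit of the identity component of $\tG^1$. An automorphic form is
real analytic along these orbits, so it is determined by its restriction to
$O_P$.

\paragraph{Truncation}
Fix a strictly dominant $\varrho\in\fa_0$, and scale the weights
$\varpi\in\hat\Delta_0$ so that $\ang{\varpi,\varrho}=1$. For $Q\subset P$ let
$\tau^P_{Q,t}$ and $\kappa^P_{Q,t}$ be the characteristic functions of the
subsets of $X_Q$ defined respectively by
\[
\ang{\alpha,H_Q(x)-t\varrho}>0\quad(\alpha\in\Delta_Q^P),\qquad\qquad
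\ang{\varpi,H_Q(x)-t\varrho}\le0\quad(\varpi\in\hat\Delta_Q^P).
\]
Fix a large $t_0$. For $t\ge t_0$ let $\Lambda_t^P$ be Arthur's truncation
operator on $X_P$ with parameter $t\varrho$. By \cite[\S1]{Ar80} and
\cite[I.2.13]{MW}, it is the orthogonal projection of $L^2(X_P)$ onto
\[ \cT_t^P=\{\psi\in L^2(X_P):\ \psi_Q=\kappa^P_{Q,t}\psi_Q
\text{ for all }Q\subset P\}. \]
It takes functions of uniform moderate growth to functions which decrease
rapidly when $H_P$ is bounded.

The spaces $\cT^P_t$ increase with $t$. For large $t$ they contain all $L^2$
functions supported in a given compact set. For every compact
$\Omega\subset\tG^1$ there is $\delta\ge1$ such that
\begin{equation}\label{eq:delta}
R(h)\cT_t\subset\cT_{t+\delta}\qquad\text{if }\operatorname{supp}h\subset\Omega .
\end{equation}
For $t_0\le a\le t$ we have the identity
\begin{equation}\label{eq:Gamma}
\Lambda_t^P\phi=\sum_{Q\subset P}
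\Theta_Q^P\bigl(\kappa^P_{Q,t}\,\tau^P_{Q,a}\,\Lambda_a^Q\phi_Q\bigr).
\end{equation}
It results from the definition of the functions $\Gamma'$ in \cite[\S2]{Ar81}
and their description for dominant parameters in \cite[\S1.8]{LW}. It also holds
for $t=\infty$, with $\Lambda_\infty^P=1$ and $\kappa^P_{Q,\infty}=1$
\cite[Lemma 1.5]{Ar80}. These identities are combinatorial, and the cover plays
no role in them.

\begin{lemma}\label{lem:theta}
The map $c_Q:\phi\mapsto\tau^P_{Q,a}\Lambda_a^Q\phi_Q$ is a contraction from
$L^2(X_P)$ to $\tau^P_{Q,a}\cT_a^Q$, with adjoint $\Theta_Q^P$. On
$\tau^P_{Q,a}\cT_a^Q$ we have $\Lambda_t^P\Theta_Q^P=\Theta_Q^P\kappa^P_{Q,t}$
for all $t\ge a$.
\end{lemma}
\begin{proof}
Put $c=(c_Q)_Q$ and $\kappa=(\kappa^P_{Q,t})_Q$. For
$\phi\in C_c^\infty(X_P)$, pair \eqref{eq:Gamma} with $\phi$ and unfold. This
gives $\|\Lambda_t^P\phi\|^2=\|\kappa c\phi\|^2$. Taking $t=\infty$ shows that
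$c$ is an isometry, and in general $c^*\kappa c=\Lambda_t^P$. The compression of
the projection $\kappa$ to the range of $c$ is thus a projection, so this range
is stable under $\kappa$. Hence $\kappa c=c\Lambda_t^P$. Now take adjoints.
\end{proof}

\paragraph{Test functions}
The norm $\|f\|_A$ is the infimum of $\|\xi\|_{L^2}\|\eta\|_{L^2}$ over the
factorizations $f=\xi*\check\eta$. We localize these by a device of Herz.
Suppose $\operatorname{supp}f\subset\Omega$, and fix $\xi_0,\eta_0\in C_c(\tG^1)$
with $\xi_0*\check\eta_0=1$ on $\Omega$. Put $\xi_y(x)=\xi_0(x)\xi(xy)$ and
$\eta_y(x)=\eta_0(x)\eta(xy)$. Their supports lie in a fixed compact set. By
Fubini and Cauchy--Schwarz,
\begin{equation}\label{eq:Herz}
f=\int_{\tG^1}\xi_y*\check\eta_y\,dy,\qquad
\int_{\tG^1}\|\xi_y\|_{L^2}\|\eta_y\|_{L^2}\,dy
\ll_\Omega\|\xi\|_{L^2}\|\eta\|_{L^2}.
\end{equation}

The identity component of $\tG^1$ is a Lie group; let $d$ be its dimension.
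The Killing form, suitably extended to the centre, and the Cartan involution
define an inner product on its Lie algebra. Put $\Delta=-\sum E_i^2$ for an
orthonormal basis $(E_i)$.

Fix an even real function $g$ with $g(0)=1$ and $\hat g\in C_c^\infty(\R)$.
Given $\ell\ge1$ and a level $K_0$ of index $N$, let $h_\ell$ be the
convolution of the kernel of $g(\sqrt\Delta/\ell)$ with the Haar probability
measure of $K_0$. It is smooth and invariant under conjugation by $\tilde K$,
and $h_\ell=\check h_\ell=h_\ell^*$. By finite propagation speed, its support
lies in a compact set independent of $\ell$ and $K_0$, and it acts by
$g(\sqrt e/\ell)$ on any $K_0$-invariant eigenfunction of $\Delta$ with
eigenvalue $e\in\C$. The usual bound for the heat kernel on the diagonal gives
\begin{equation}\label{eq:hl}
\|h_\ell\|_{L^2}^2\ll N\ell^d .
\end{equation}

\section{A bound for truncated convolution}\label{sec:HS}
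\paragraph{An average over ideles}
Give $I=[1,2]\times\hat\Z^\times$ the product of Lebesgue measure and Haar
probability measure. Let $\mathsf u$ be the restriction of the Haar measure of
$\A$ to the fundamental domain $[0,1]\times\hat\Z$, of mass one. With
$\varepsilon_j$ denoting the Dirac mass at $j\in\Q$, put
\[ \mathsf m_n=\Bigl(\frac1n\sum_{j=0}^{n-1}\varepsilon_j\Bigr)
*(\varepsilon_0-\mathsf u). \]

\begin{lemma}\label{lem:av}
Let $k\ge1$ be an integer. For every vector $h$ in a unitary representation
$\sigma$ of $\A$,
\[ \int_I\Bigl\|\int_\A\sigma(v^ky)h\,d\mathsf m_n(y)\Bigr\|^2dv
\ll_k n^{-1/8}\|h\|^2 . \]
\end{lemma}
\begin{proof}
Let $\mathbf e$ be the standard character of $\A/\Q$. By the spectral theorem
it suffices to prove $\int_I|\hat{\mathsf m}_n(v^ky)|^2dv\ll n^{-1/8}$
uniformly in $y\in\A$. Here $\hat{\mathsf m}_n=D\cdot(1-\hat{\mathsf u})$, with
$D(y)=n^{-1}\sum_{0\le j<n}\mathbf e(jy)$.

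Let $q$ be the order of $y_f$ in $\A_f/\hat\Z$. We have
\[ \int_I\mathbf e(v^ky)\,dv\ll_k(1+|y_\infty|)^{-1}q^{-1/3}. \]
At the real place this follows by partial integration. The finite factor is
$|(\Z/q\Z)^\times|^{-1}$ times a sum of $O_{k,\epsilon}(q^\epsilon)$ Gauss sums,
each of modulus at most $\sqrt q$. Expanding $|D|^2$, we obtain
\[ \int_I|D(v^ky)|^2dv\ll\frac1n+\frac1n\sum_{0<j<n}
\frac1{1+j|y_\infty|}\Bigl(\frac{\gcd(j,q)}q\Bigr)^{1/3}. \]
If $|y_\infty|\ge n^{-1/2}$, this is $O(n^{-1/2}\log2n)$. If
$q\ge2^{-k-1}n^{1/2}$, it is $O(n^{-1}+q^{-1/3}\sum_{l|q}1)$, hence
$O(n^{-1/8})$.

In the remaining case $|v_\infty^ky_\infty|<2^kn^{-1/2}<1/(2q)$. If $q>1$,
summing the geometric series gives $|D(v^ky)|\le q/n\le n^{-1/2}$. If $q=1$,
then $1-\hat{\mathsf u}(v^ky)\ll n^{-1/2}$.
\end{proof}

\paragraph{The Hilbert--Schmidt bound}
\begin{proposition}\label{prop:HS}
If $h\in L^2(\tG^1)$ is supported in the compact set $\Omega$, then
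$\|R(h)\Lambda_t\|_\HS\ll_{\Omega,t}\|h\|_{L^2}$.
\end{proposition}
\begin{proof}
We may assume that $h$ is smooth. Let $\mathsf k(x)$ be the norm of the linear
form $\phi\mapsto R(h)\phi(x)$ on $\cT_t$. By reduction theory,
\begin{equation}\label{eq:Siegel}
\|R(h)\Lambda_t\|_\HS^2=\int_X\mathsf k(x)^2dx\ll
\sum_H\int_{\omega_M}\int_{a^{-1}\omega_Ua}\int_{\tilde K}
\mathsf k(abuk)^2\,dk\,du\,db .
\end{equation}
Here $H$ runs over the dominant points of a lattice in $\fa_0$, $a=\exp H$, and
$\omega_M\subset\tilde M_0\cap\tG^1$ and $\omega_U\subset U_0(\A)$ are compact.
The sets $a^{-1}\omega_Ua$ stay in a fixed compact set and have volume
$O(e^{-\ang{2\rho_0,H}})$.

For compact $C\subset\tG^1$, the fibres of $aC\to X$ have
$O(e^{\ang{2\rho_0,H}})$ elements. Indeed, $aC$ is covered by that many
$U_0(F)$-translates of a fixed Siegel set. Hence, for $x=abuk$,
\begin{equation}\label{eq:mult}
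\sup_{u'\in U_0(\A)}\int_C|\phi(u'xy)|^2dy\ll_Ce^{\ang{2\rho_0,H}}\|\phi\|^2 .
\end{equation}
In particular each term of \eqref{eq:Siegel} is $O(\|h\|^2_{L^2})$, and we may
suppose $\|H\|$ large.

Choose $\alpha\in\Delta_0$ with $\ang{\alpha,H}$ maximal, and let $Q$ be the
corresponding maximal parabolic subgroup. Both $\ang{\alpha,H}$ and
$\ang{\varpi_\alpha,H}$ are $\gg\|H\|$. Therefore $\phi_Q$ vanishes on $x\Omega$
for all $\phi\in\cT_t$.

Take a rational basis $(Y_i)$ of $\operatorname{Lie}U_Q$ consisting of root
vectors, whose roots $\beta_i$ have non-increasing heights. The first $i$
vectors span the Lie algebra of a normal subgroup $U^{(i)}$ of $U_Q$. Put
$u_i(y)=\exp(yY_i)$, and let $\phi_i$ be the average of $\phi$ over
$U^{(i)}(\Q)\backslash U^{(i)}(\A)$. Since $\phi_{i-1}$ is left invariant under
$u_i(\Q)$, we have for every $n\ge1$
\[ \phi-\phi_Q=\sum_i(\phi_{i-1}-\phi_i)
=\sum_i\int_\A\phi_{i-1}(u_i(y)\,\cdot\,)\,d\mathsf m_n(y). \]
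Writing $\mathsf L$ for the left regular representation, we deduce
\[ R(h)\phi(x)=\sum_i\int h_{i,x}(x')\phi_{i-1}(xx')\,dx',\qquad
h_{i,x}=\int_\A\mathsf L(x^{-1}u_i(y)x)h\,d\mathsf m_n(y). \]
Take $n=\lfloor e^{\ang{\alpha,H}}\rfloor$. The measure $\mathsf m_n$ is
supported in $[0,n]\times\hat\Z$, and $\ang{\beta_i,H}\ge\ang{\alpha,H}$. So the
$h_{i,x}$ are supported in a fixed compact set, and \eqref{eq:mult} gives
\[ \mathsf k(x)^2\ll e^{\ang{2\rho_0,H}}\sum_i\|h_{i,x}\|_{L^2}^2 . \]

Let $\eta$ be a cocharacter of the maximal split torus of $G_{\rm der}$ such
that all $k_i=\ang{\beta_i,\eta}$ are positive. The function $h_{i,x}$ depends
only on the image of $x$ in $G(\A)$. After enlarging $\omega_M$, we may thus
replace $b$ by $\eta(v)^{-1}b$ and average over $v\in I$. This replaces
$u_i(y)$ by $u_i(v^{k_i}y)$ in $h_{i,x}$. By Lemma \ref{lem:av}, the term of
\eqref{eq:Siegel} indexed by $H$ is $O(n^{-1/8}\|h\|_{L^2}^2)$. As
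$\log n\gg\|H\|$, the sum over $H$ converges.
\end{proof}

\begin{corollary}\label{cor:coarse}
For $f\in C_c^\infty(\tG^1)$ supported in $\Omega$ we have
$\sum_\chi|J_\chi(f)|\ll_\Omega\|f\|_A$.
\end{corollary}
\begin{proof}
Let $R_\chi$ be the $\chi$-part of $R$. By \cite[Proposition 4.2]{Li3} and the
spectral decomposition, $J^T_\chi(f)=\tr(\Lambda^TR_\chi(f)\Lambda^T)$ when $T$
is sufficiently regular in terms of $\Omega$. For $f=\xi*\check\eta$,
Cauchy--Schwarz gives
\[ \sum_\chi\|\Lambda^TR_\chi(f)\Lambda^T\|_1
\le\|R(\xi^*)\Lambda^T\|_\HS\|R(\check\eta)\Lambda^T\|_\HS . \]
The range of $\Lambda^T$ lies in some $\cT_t$. So \eqref{eq:Herz} and
Proposition \ref{prop:HS} yield $\sum_\chi|J_\chi^T(f)|\ll_{\Omega,T}\|f\|_A$.
Finally, $J^T_\chi(f)$ is a polynomial in $T$ of degree at most $r$. Its value
$J_\chi(f)$ at $T_0$ is a fixed linear combination of its values at finitely
many sufficiently regular points.
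\end{proof}

\section{Multipliers and outgoing recurrences}\label{sec:rec}
\paragraph{Multipliers}
Let $\cZ$ be the group algebra of $\fa_0$, formed by the finite sums
$\gamma=\sum c_Ye^Y$. Put $\check\gamma=\sum c_Ye^{-Y}$ and
$\gamma(\nu)=\sum c_Ye^{\ang{\nu,Y}}$. This algebra acts on functions on $X_Q$ by
\[ (e^Y\Phi)(x)=e^{-\ang{\rho_Q,Y}}\Phi(\exp(Y_Q)x), \]
where $Y_Q$ is the projection of $Y$ to $\fa_Q$. Thus $e^Y$ translates supports
by $-Y_Q$, and its eigenvalue on a function of normalized exponent $\nu$ is
$e^{\ang{\nu,Y}}$. Let $\cZ_P$ be the subalgebra of $W_0^{M_P}$-invariants.

Let $\mathcal D_Q$ be the span of the functions $b(H_Q(x))\varphi(x)$, with
$b\in C_c^\infty(\fa_Q)$ and $\varphi\in\mathcal A^2_\cusp(\tilde Q)$. We use two
results of Langlands.
\begin{itemize}
\item A function of moderate growth on $X_P$ which is orthogonal to all the
spaces $\Theta_Q^P\mathcal D_Q$ is zero \cite[I.3.7, II.1.12]{MW}. By smoothing,
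the same holds for functions in a weighted $L^2$ space.
\item Each $\gamma\in\cZ_P$ defines a bounded operator $\gamma^P$ on $L^2(X_P)$
with $\gamma^P\Theta_Q^P\Phi=\Theta_Q^P(\gamma\Phi)$ for $\Phi\in\mathcal D_Q$.
It commutes with $\tG^1$, and its adjoint is given by $\sum\bar c_Ye^{-Y}$
\cite[III.1]{MW}.
\end{itemize}
For the second point, note that the sum of a $W_0^{M_P}$-orbit of exponentials
is the product of a translation $e^{Y_P}$ and a multiplier for $\tilde M_P^1$.
The latter is an invariant entire function, bounded on tubes, to which the
cited result applies.

\begin{lemma}\label{lem:prop}
Let $\gamma=\sum c_Ye^Y\in\cZ_P$. If $\psi\in L^2(X_P)$ is supported in
$H_P^{-1}(\omega)$, then $\gamma^P\psi$ is supported in
$\bigcup_{c_Y\ne0}H_P^{-1}(\omega-Y_P)$. Moreover there is $c$ such that
$\gamma^P\cT_a^P\subset\cT_{a+c}^P$ for all $a\ge t_0$.
\end{lemma}
\begin{proof}
The first assertion follows from the factorization just described. By the first
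result quoted, $\psi$ lies in $\cT_a^P$ if and only if it is orthogonal to
$\Theta_Q^P\Phi$ whenever $\Phi\in\mathcal D_Q$ is supported in a half-space
$\ang{\varpi,H_Q-a\varrho}>0$ with $\varpi\in\hat\Delta_Q^P$. The adjoint of
$\gamma^P$ moves the support of $\Phi$ by a bounded amount. This gives the
second assertion.
\end{proof}

Let $\cT^P$ be the space of elements of $\bigcup_t\cT_t^P$ on whose support
$H_P$ is bounded. For $\psi\in\cT^P$ and an automorphic form $\phi$ on $X_P$,
put
\[ [\psi,\phi]=\int_{X_P}\psi\cdot\Lambda_t^P\phi\qquad(\psi\in\cT_t^P). \]
This bilinear pairing equals $\int\psi\phi$ when $\psi$ is rapidly decreasing.
Such $\psi$ are dense, as one sees by truncating $C_c^\infty(X_P)$. Hence the
pairing does not depend on $t$. By unfolding and continuity,
\begin{equation}\label{eq:adj}
[R(h)\psi,\phi]=[\psi,R(\check h)\phi],\qquad
[\Theta_P\psi',\phi]=[\psi',\phi_P]
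\end{equation}
for $\phi$ automorphic on $X$, $h\in C_c^\infty(\tG^1)$, $\psi\in\cT^G$ and
$\psi'\in\cT^P\cap\tau_{P,a}\cT_a^P$.

\begin{lemma}\label{lem:kill}
Let $\gamma\in\cZ_P$ and let $\phi$ be an automorphic form on $X_P$. If
$\check\gamma$ annihilates all the cuspidal components $\phi_Q^\cusp$, $Q\subset P$,
then $[\gamma^P\psi,\phi]=0$ for all $\psi\in\cT^P$.
\end{lemma}
\begin{proof}
Let $\operatorname{ht}(x)$ be the least integer $n\ge t_0$ such that
$\kappa^P_{P_0,n}=1$ on $P(F)x$. An $L^2$ function supported in
$\{\operatorname{ht}\le n\}$ lies in $\cT^P_n$.

Apply \eqref{eq:Gamma} with $a=t_0$ and $t=n$. The function
$\Lambda^Q_{t_0}\phi_Q$ is an exponential polynomial in $H_Q$ with rapidly
decreasing coefficients. When $H_P$ is bounded, the cutoffs confine $H_Q$ to a
ball of radius $O(n)$. By Lemma \ref{lem:theta}, the $L^2$ norm of
$\Lambda_n^P\phi$ over a bounded range of $H_P$ is therefore $O(e^{cn})$ for
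some $c$.

Fix a bounded open set $\omega\subset\fa_P$ and a large $c'>c$. Put
$\mathcal L=L^2(H_P^{-1}(\omega),e^{2c'\operatorname{ht}}dx)$. Let $\psi_n$ be
the restriction of $\psi\in\mathcal L$ to $\{\operatorname{ht}=n\}$. Lemma
\ref{lem:prop} gives
$\int\gamma^P\psi_n\cdot\Lambda^P_t\phi\ll e^{cn}\|\psi_n\|$, uniformly in $t$,
and the integral is constant for large $t$. Hence
\[ l_\gamma(\psi)=\lim_{t\to\infty}\int\gamma^P\psi\cdot\Lambda_t^P\phi \]
exists and is continuous on $\mathcal L$. For $\gamma=1$ and any $\omega$ it
equals $\int\psi\phi$. So for $\Phi\in\mathcal D_Q$ supported over $\omega$,
\[ l_\gamma(\Theta_Q^P\Phi)=\int_{X_P}\Theta_Q^P(\gamma\Phi)\cdot\phi
=\int_{X_Q}\Phi\cdot\check\gamma\phi_Q^\cusp=0 . \]
These functions span a dense subspace of $\mathcal L$, whence $l_\gamma=0$. This
proves the lemma for rapidly decreasing $\psi$. The general case follows by
continuity.
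\end{proof}

\paragraph{The recurrences}
Fix a compact set $\Omega$, and $\delta$ as in \eqref{eq:delta}. The
hyperplanes $\ang{w\varpi,\cdot}=0$, for $w\in W$ and $\varpi\in\hat\Delta_0$,
cut $\fa_0$ into open cones. Choose a finite $W$-stable set $\cY$ which meets
each cone and satisfies $|\ang{\varpi,Y}|\ge\delta$ for all $Y\in\cY$ and
$\varpi\in\hat\Delta_0$. Every $\xi\in\fa_0$ lies in the closure of one of the
cones. So there is $\mu\in\cY$ such that
\begin{equation}\label{eq:mu}
\ang{\varpi,w\xi}>0\ \Longrightarrow\ \ang{\varpi,w\mu}\ge\delta
\qquad(w\in W,\ \varpi\in\hat\Delta_0).
\end{equation}
Define
\[ \cY_P=\{Y\in\cY:\ang{\varpi,Y}\ge\delta\text{ for all }\varpi\in\hat\Delta_P\},
\qquad
p_P(z)=\prod_{Y\in\cY_P}(1-ze^Y)^{|W|}=1+\sum_{k=1}^{n_0}\gamma_{P,k}z^k, \]
where $n_0=|W||\cY|$. The set $\cY_P$ is stable under $W_0^{M_P}$, so
$\gamma_{P,k}\in\cZ_P$. Every $e^Y$ occurring in $\gamma_{P,k}$ satisfies
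$\ang{\varpi,Y}\ge k\delta$ for all $\varpi\in\hat\Delta_P$.

\begin{lemma}\label{lem:exp}
Let $\Phi$ be a function on $X_Q$ with $\gamma\Phi=\gamma(\nu)\Phi$ for all
$\gamma\in\cZ_G$. Suppose that $\Phi$ is a generalized eigenfunction of $\cZ$ of
exponent $w\nu$. If $w\mu\in\cY_P$, then $\check p_P(e^{\ang{\nu,\mu}})\Phi=0$.
\end{lemma}
\begin{proof}
The element $e^{-w\mu}$ is a root of $\prod_{w'\in W}(Z-e^{-w'\mu})\in\cZ_G[Z]$.
Its minimal polynomial on $\cZ\Phi$ therefore has degree at most $|W|$. Its only
eigenvalue there is $e^{-\ang{\nu,\mu}}$. Hence
$(1-e^{\ang{\nu,\mu}}e^{-w\mu})^{|W|}\Phi=0$.
\end{proof}

For $t_0\le a\le b$ put $V_P(a,b)=\tau_{P,b}\cT_a^P$. By Lemma \ref{lem:prop}
there is $c_0>0$ such that every $\gamma_{P,k}^P$ maps $V_P(a,a+2c_0)$ into
$V_P(a+c_0,a+c_0)$. Put $a_j=t_0+2jc_0$.

\begin{lemma}\label{lem:dec}
We have $L^2(X)=\sum_P\sum_{j=0}^r\Theta_PV_P(a_j,a_{j+1})$.
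\end{lemma}
\begin{proof}
By \eqref{eq:Gamma} with $t=\infty$, the space $L^2(X)$ is the sum of the
$\Theta_PV_P(a_{r+1},a_{r+1})$. We show, by induction on $\dim\fa_0^P$, that
$\Theta_PV_P(a_{j+1},a_{j+1})$ lies in the asserted sum whenever
$\dim\fa_0^P\le j\le r$.

For $\psi\in V_P(a_{j+1},a_{j+1})$, formula \eqref{eq:Gamma} gives
\[ \psi=\sum_{Q\subset P}\Theta_Q^P\psi^{(Q)},\qquad
\psi^{(Q)}=\kappa^P_{Q,a_{j+1}}\tau^P_{Q,a_j}\Lambda^Q_{a_j}\psi_Q . \]
The term $\psi^{(P)}$ lies in $V_P(a_j,a_{j+1})$. On the support of $\psi^{(Q)}$,
the projection of $H_Q(x)-a_{j+1}\varrho$ to $\fa_Q$ has the form
$H-\sum_{\beta\in\Delta_Q^P}c_\beta\beta^\vee$, with $H\in\fa_P$ strictly
dominant and $c_\beta\ge0$. Every $\alpha\in\Delta_Q\setminus\Delta_Q^P$ is
positive on such a vector. Thus $\psi^{(Q)}\in V_Q(a_j,a_j)$, and the induction
hypothesis applies when $Q\ne P$.
\end{proof}

\paragraph{A Hilbert--Schmidt operator}
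Fix $t\ge a_{r+1}+n_0\delta$ so large that
$\Theta_PC_c^\infty(O_P)\subset\cT_t$ for all $P$. The bounded surjection
$\bigoplus_{P,j}V_P(a_j,a_{j+1})\to L^2(X)$ of Lemma \ref{lem:dec} has a bounded
right inverse. Applying $\Lambda_t$ and Lemma \ref{lem:theta}, we obtain bounded
linear maps $\psi\mapsto\psi_{P,j}$ on $\cT_t$ with
\[ \psi=\sum_{P,j}\Theta_P\psi_{P,j},\qquad
\psi_{P,j}\in\kappa_{P,t}V_P(a_j,a_{j+1}). \]
Let $\mathcal K=\bigoplus_{i=0}^{n_0-1}\cT_{t-i\delta}$, with elements
$\Psi=(\psi^i)_i$. To an automorphic form $\phi$ on $X$ and $z\in\C^\times$ we
attach two continuous linear forms on $\mathcal K$:
\[ L_{\phi,z}(\Psi)=\sum_iz^i[\psi^i,\phi],\qquad
S_{\phi,z}(\Psi)=\sum_{P,j}\bigl[p_P(z)^P\psi^0_{P,j},\phi_P\bigr]. \]

\begin{proposition}\label{prop:key}
For each smooth $h$ supported in $\Omega$ there is an operator $\mathbf A_h$ on
$\mathcal K$ with $\|\mathbf A_h\|_\HS\ll_\Omega\|h\|_{L^2}$ and with the
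following property. If $\phi$ is an automorphic form and
$R(\check h)\phi=\zeta\phi$, then for all $z\in\C^\times$
\[ L_{\phi,z}\circ\mathbf A_h=\frac\zeta z\,(L_{\phi,z}-S_{\phi,z}). \]
\end{proposition}
\begin{proof}
For $\psi\in\cT_t$ put $B_k\psi=-\sum_{P,j}\Theta_P\gamma_{P,k}^P\psi_{P,j}$.
The function $\gamma^P_{P,k}\psi_{P,j}$ lies in $V_P(a_j+c_0,a_j+c_0)$. By Lemma
\ref{lem:prop} it is supported where $\kappa_{P,t-k\delta}=1$. Lemma
\ref{lem:theta} then shows that $B_k$ maps $\cT_t$ boundedly into
$\cT_{t-k\delta}$. By \eqref{eq:adj},
\[ S_{\phi,z}(\Psi)=[\psi^0,\phi]-\sum_{k=1}^{n_0}z^k[B_k\psi^0,\phi]. \]
With the convention $\psi^{n_0}=0$, define
\[ (\mathbf A_h\Psi)^i=R(h)(\psi^{i+1}+B_{i+1}\psi^0). \]
The argument of $R(h)$ lies in $\cT_{t-(i+1)\delta}$, so
$\mathbf A_h\Psi\in\mathcal K$ by \eqref{eq:delta}. Proposition \ref{prop:HS}
bounds $\|\mathbf A_h\|_\HS$. Finally, \eqref{eq:adj} gives
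\[ L_{\phi,z}(\mathbf A_h\Psi)=\frac\zeta z\sum_{k=1}^{n_0}
z^k\bigl([\psi^k,\phi]+[B_k\psi^0,\phi]\bigr)
=\frac\zeta z\,(L_{\phi,z}-S_{\phi,z})(\Psi). \qedhere \]
\end{proof}

\section{Discrete coefficients}\label{sec:disc}
The algebra $\cZ_G$ acts by commuting normal operators on the multiplicity
spaces of $R_\disc$, which are finite-dimensional. So $R_\disc$ is an orthogonal
sum of irreducible subrepresentations $\pi$ on each of which $\cZ_G$ acts by a
character.

Let $\phi$ be a nonzero $\tilde K$-finite vector of such a $\pi$. Pairing with
$\Theta_Q\mathcal D_Q$ shows that $\cZ_G$ acts on every $\phi_Q^\cusp$ by the
same character. This character is therefore $\gamma\mapsto\gamma(\nu)$, where
$\nu$ is any cuspidal exponent of $\phi$. We call $\nu$ a \emph{parameter} of
$\pi$; it is $0$ if $\pi$ is cuspidal. Three facts will be used.
\begin{itemize}
\item All cuspidal exponents of $\pi$ lie in $W\nu$, because $\cZ_G$ separates
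the $W$-orbits.
\item $\operatorname{Re}\nu$ is bounded independently of $\pi$. Indeed, for
fixed $Y$, the number $e^{\ang{\nu,Y}}$ is a root of a monic polynomial whose
coefficients are eigenvalues of fixed bounded operators.
\item By the criterion for square integrability \cite[I.4.11]{MW}, each exponent
$\nu'$ of $\phi_Q^\cusp$ satisfies
\begin{equation}\label{eq:L2}
-\operatorname{Re}\nu'\in\sum_{\alpha\in\Delta_Q}\R_{>0}\,\alpha .
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:disc}(1)]
Enlarge $\Omega$ so that it is symmetric and bi-$\tilde K$-invariant. By density
and linearity, it suffices to bound $\|R_\disc(\check h)\|_\HS$ when $h$ is
smooth and $\tilde K$-finite and $h=h^*$. Then
$\|R_\disc(\check h)\|_\HS^2=\sum_n|\zeta_n|^2$, where
$R(\check h)\phi_n=\zeta_n\phi_n$ and the $\phi_n$ are orthonormal automorphic
forms, each lying in some $\pi$ as above, with parameter $\nu_n$.

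Choose $\mu_n\in\cY$ satisfying \eqref{eq:mu} for
$\xi=-\operatorname{Re}\nu_n$, and put $z_n=e^{\ang{\nu_n,\mu_n}}$. The numbers
$z_n$ are bounded. Let $Q\subset P$, and let $w\nu_n$ be an exponent of
$(\phi_n)_Q^\cusp$. By \eqref{eq:L2} and \eqref{eq:mu} we have
$w\mu_n\in\cY_Q\subset\cY_P$. Lemmas \ref{lem:exp} and \ref{lem:kill} now give
$S_{\phi_n,z_n}=0$.

By Proposition \ref{prop:key}, $L_{\phi_n,z_n}$ is an eigenvector of the
transpose of $\mathbf A_h$, with eigenvalue $\zeta_n/z_n$. These eigenvectors are
linearly independent, because their components of index $0$ determine the
restrictions $\phi_n|_{O_G}$. The inequality of Schur and Weyl for the
eigenvalues of a Hilbert--Schmidt operator \cite[XI.6]{DS} yields
\[ \sum_n|\zeta_n|^2\ll\sum_n|\zeta_n/z_n|^2\le\|\mathbf A_h\|_\HS^2
\ll\|h\|_{L^2}^2 . \qedhere \]
\end{proof}

\begin{corollary}\label{cor:ind}
For every parabolic subgroup $P=MU$ and every $h\in L^2(\tG^1)$ supported in
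$\Omega$, we have $\|\cI(0,h)\|_\HS\ll_\Omega\|h\|_{L^2}$.
\end{corollary}
\begin{proof}
The operator $\cI(0,h)$ is given by the kernel $R^{\tilde M}_\disc(h_{k,k'})$ on
$\tilde K\times\tilde K$, where
\[ h_{k,k'}(b)=\int_{\fa_P}\int_{U(\A)}h(k^{-1}\exp(H)buk')\,
e^{\ang{\rho_P,H}}\,du\,dH,\qquad b\in\tilde M^1 . \]
All variables are confined to fixed compact sets. Cauchy--Schwarz and the
Iwasawa decomposition give $\iint\|h_{k,k'}\|^2_{L^2}\,dk\,dk'\ll\|h\|^2_{L^2}$.
Now apply Theorem \ref{thm:disc}(1) to $\tilde M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}(2)]
The operators $M_{P|P}(w,0)$ are unitary and commute with $\cI(0)$. So
$|a_\disc^{\tG}(\pi)|$ is at most a constant times the multiplicity of $\pi$ in
$\bigoplus_M\cI(0)$. By \eqref{eq:Herz} and Corollary \ref{cor:ind}, we have
$\|\cI(0,f)\|_1\ll_\Omega\|f\|_A$. This bounds the first sum. The second is
bounded by Corollary \ref{cor:coarse}, since $f$ is a limit in $A(\tG^1)$ of
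smooth functions supported in a fixed neighbourhood of $\Omega$.
\end{proof}

\begin{remark}\label{rem:opt}
Let $O$ be a small neighbourhood of $1$ in $\tG^1$, viewed in $X$, and let $f$ be
continuous with sufficiently small support around $1$. The compression of $R(f)$
to $L^2(O)$ has kernel $f(x^{-1}y)$. Suppose that it is of trace class. Expand
the kernel in rank one terms and integrate along $y=xx'$. This shows that
$f\cdot(\check 1_O*1_O)\in A(\tG^1)$. The second factor lies in $A(\tG^1)$ and
does not vanish on the support of $f$, so $f\in A(\tG^1)$.

For such $f$ and large $t$, the operator $\Lambda_tR(f)\Lambda_t$ is therefore of
trace class if and only if $f\in A(\tG^1)$. When $X$ is compact, this operator is
$R_\disc(f)$.
\end{remark}

\section{Poles of the intertwining operators}\label{sec:poles}
\paragraph{Blocks}
Fix a level $K_0$ of index $N$. A \emph{block} for $P$ is a nonzero space
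$\cV=\mathcal A^2(\tilde P)_{\chi,\pi,\tau}$, where $\tau$ is a $\tilde K$-type
trivial on $K_0$. It is finite-dimensional, and $M_{Q|P}(\lambda)$ maps it to the
block for $Q$ with the same indices. For $\lambda\in i\fa_M^*$, the operator
$\cI(\lambda,1+\Delta)$ acts on $\cV$ by a scalar $|\cV|^2+\|\lambda\|^2$, with
$|\cV|\ge1$. Corollary \ref{cor:ind} and \eqref{eq:hl} give
\begin{equation}\label{eq:count}
\sum_{|\cV|\le\ell}\dim\cV\ll N\ell^d .
\end{equation}
From now on, implied constants are independent of $K_0$ and $\cV$ unless
indicated otherwise.

In the rest of this section $P=MU$ is maximal. We may take it to be standard,
since $P_0$ is arbitrary. Write $\hat\Delta_P=\{\varpi\}$, fix a block $\cV$, and
put
\[ \sM(s)=M_{\bar P|P}(s\varpi)|_\cV . \]
This is a meromorphic function, regular and unitary on $i\R$. Fix $\sigma_0>0$ so
large that the defining integral converges absolutely for
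$\operatorname{Re}s>\sigma_0-1$. Since $\pi$ is unitary, Minkowski's inequality
bounds $\|\sM(s)\|$ there by the corresponding integral for the constant
function. So there is $\kappa\ge0$, independent of $\cV$ and $K_0$, with
\begin{equation}\label{eq:right}
\|\sM(s)\|\le e^{\kappa\sigma_0}\qquad(\operatorname{Re}s=\sigma_0).
\end{equation}

\paragraph{Constant terms}
We apply \S\ref{sec:rec} with a set $\Omega$ containing the supports of all the
$h_\ell$. By \S\ref{sec:disc} for $\tilde M$, the block $\cV$ has an orthonormal
basis of vectors $\varphi$, each induced from an irreducible discrete
representation having a parameter $\nu\in(\fa_0^M)^*_\C$. Fix such a $\varphi$,
and put $\varphi_s=\varphi\,e^{\ang{s\varpi,H_P}}$ and $E(s)=E(\varphi,s\varpi)$.

For $s$ outside a discrete set and $Q$ standard, the Bruhat decomposition gives
\begin{equation}\label{eq:CT}
E(s)_Q^\cusp=\sum_wM(w)\bigl((\varphi_s)_{Q_w}^\cusp\bigr).
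\end{equation}
The sum is over the $w\in W$ with $w\Delta_0^P>0$ and $M_Q\subset wMw^{-1}$. The
standard parabolic subgroup $Q_w\subset P$ has Levi factor $w^{-1}M_Qw$, and the
intertwining integral $M(w)$ satisfies $M(w)e^Y=e^{wY}M(w)$. See
\cite[II.1.7]{MW}, and \cite[\S6]{BL} for non-cuspidal data. The computation
involves only rational points and unipotent subgroups, so it holds on $\tG$.

It follows that $\cZ_G$ acts on each term of \eqref{eq:CT} by evaluation at
$\nu+s\varpi$. The exponents of the term indexed by $w$ are of the form
$ww'(\nu+s\varpi)$, where $w'\in W_0^M$ and $w'\nu$ is an exponent of
$\varphi_{Q_w}^\cusp$.

\begin{lemma}\label{lem:source}
There is $\mu\in\cY$ such that, with $z(s)=e^{\ang{\nu+s\varpi,\mu}}$, the linear
form $S_{E(s),z(s)}$ extends to an entire function of $s$ which is bounded in
vertical strips.
\end{lemma}
\begin{proof}
Choose $\mu$ satisfying \eqref{eq:mu} for
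$\xi=-\operatorname{Re}\nu-\epsilon\varpi$, with $\epsilon>0$ small. Consider an
exponent as above, and let $\varpi'\in\hat\Delta_Q$. By \eqref{eq:L2} for
$\tilde M$,
\[ \ang{\varpi',ww'\xi}=\sum_{\alpha\in\Delta_0^P\setminus\Delta_0^{Q_w}}
c_\alpha\ang{\varpi',w\alpha}-\epsilon\ang{\varpi',w\varpi},\qquad c_\alpha>0 . \]
Each $\ang{\varpi',w\alpha}$ is non-negative, and it vanishes for
$\alpha\in\Delta_0^{Q_w}$. So the sum over $\alpha$ is positive unless $w\varpi$
is proportional to $\varpi'$. If $w\varpi$ is a negative multiple of $\varpi'$,
the last term is positive. If it is a positive multiple, then $w\varpi$ is
dominant, whence $w=1$ and $\varpi'=\varpi$.

Thus $\ang{\varpi',ww'\mu}\ge\delta$, except when $w=1$ and $\varpi'=\varpi$. By
Lemma \ref{lem:exp}, the element $\check p_{Q'}(z(s))$ annihilates the cuspidal
components of $E(s)_{Q'}$ if $Q'\not\subset P$, and those of
$E(s)_{Q'}-(\varphi_s)_{Q'}$ if $Q'\subset P$. Lemma \ref{lem:kill} gives
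\[ S_{E(s),z(s)}(\Psi)=\sum_{Q'\subset P}\sum_j
\bigl[p_{Q'}(z(s))^{Q'}\psi^0_{Q',j},(\varphi_s)_{Q'}\bigr]. \]
The right side has the stated properties, since $H_P$ is bounded on the supports
involved.
\end{proof}

\paragraph{Counting poles}
\begin{proposition}\label{prop:poles}
For $y\in\R$ let $\mathcal B_y$ be the disc with centre $iy$ and radius
$\sigma_0+2$. The number of poles of $\sM$ in $\mathcal B_y$, counted with their
orders, is $O(N^2(|\cV|+|y|)^{2d})$. For fixed $\cV$, the area integral of
$\log^+\|\sM\|$ over $\mathcal B_y$ grows at most polynomially in $y$.
\end{proposition}
\begin{proof}
By \eqref{eq:count}, it suffices to treat $\sM(s)\varphi$ for each basis vector
$\varphi$, with the bound $O(N(|\cV|+|y|)^d)$ for the number of poles.

We first recover $\sM(s)\varphi$ from $E(s)$. Let $P'$ be the standard conjugate
of $\bar P$, and $w_P$ the corresponding Weyl element. By \eqref{eq:CT},
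$E(s)_{P'}$ is the sum of $M(w_P)\varphi_s$ and of generalized eigenfunctions of
$\fa_{P'}$. The exponents of the latter are projections of $w(\nu+s\varpi)$ with
$w\notin w_PW_0^M$, and their orders are at most $|W|$ by the proof of Lemma
\ref{lem:exp}. For such $w$ the projection of $w\varpi$ to $\fa_{P'}$ differs
from $w_P\varpi$, because $w\varpi\ne w_P\varpi$ and these vectors have equal
length.

So a differential operator along $\fa_{P'}$, polynomial in $s$, annihilates the
other terms and multiplies $M(w_P)\varphi_s$ by a nonzero polynomial $q(s)$ of
degree at most $|W|^2$. Up to a fixed isometry and exponential factors,
$M(w_P)\varphi_s$ is $\sM(s)\varphi$ \cite[\S5]{Li3}. Test against finitely many
functions in $C_c^\infty(O_{P'})$. We find that every coordinate of
$q(s)\sM(s)\varphi$ has the form $[\psi_s,E(s)]$, where $\psi_s\in\cT_t$ is
entire and of polynomial growth in vertical strips.

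Now let $\mathcal B'_y$ be a disc with centre $iy$ and a large fixed radius. Put
$\ell=C_1(|\cV|+|y|)$. We have $R(h_\ell)E(s)=\zeta(s)E(s)$ with $\zeta$ entire.
If $C_1$ is large, then $|\zeta-1|\le1/4$ on $\mathcal B'_y$. Put
$\mathbf A=\mathbf A_{h_\ell}$, so that $\|\mathbf A\|_\HS^2\ll N\ell^d$. The
function $v=z/\zeta$ is $O(1)$ on $\mathcal B_y'$, and Proposition \ref{prop:key}
reads
\[ L_{E(s),z(s)}\circ(1-v(s)\mathbf A)=S_{E(s),z(s)} . \]
Let $\mathsf d(v)=\det_2(1-v\mathbf A)$ be the regularized determinant. By
Carleman's inequalities \cite[XI.6]{DS}, both $\mathsf d(v)$ and
$\mathsf d(v)(1-v\mathbf A)^{-1}$ are entire, with norm at most
$\exp\frac12(1+|v|^2\|\mathbf A\|_\HS^2)$. Put $D(s)=\mathsf d(v(s))$. In view of
Lemma \ref{lem:source}, the function $qD\,\sM\varphi$ is holomorphic on
$\mathcal B'_y$, and on this disc
\begin{equation}\label{eq:upper}
\log|D|\le O(N\ell^d),\qquad
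\log\|qD\,\sM\varphi\|\le O(N\ell^d)+O_\varphi(\log(2+|y|)).
\end{equation}

We need one point where $D$ is not small. Since $\mathsf d(0)=1$, there is $v_*$
with $|v_*|=|z(0)|$ and $|\mathsf d(v_*)|\ge1$. We have $z(s)=z(0)e^{bs}$ with
$b$ real and $|b|\ge1$. So $z(s_0)=v_*$ for some $s_0\in i\R$ within distance
$\pi$ of $iy$. On the circle $|s-s_0|=1/|b|$,
\[ |z(s)-v_*|\ge(3-e)|v_*|>|v_*(\zeta(s)-1)| . \]
By Rouch\'e's theorem, $v(s_*)=v_*$ at some point $s_*$ inside this circle. Thus
$|D(s_*)|\ge1$ and $|s_*-iy|\le5$.

Apply Jensen's formula around $s_*$, together with \eqref{eq:upper}. It shows
that $D$ has $O(N\ell^d)$ zeros in $\mathcal B_y$, and that the integral of
$|\log|D||$ over $\mathcal B_y$ is $O(N\ell^d)$. The poles of $\sM\varphi$ are
among the zeros of $qD$, which gives the first assertion. The second follows
from \eqref{eq:upper}.
\end{proof}

For $u\in\R$ put $\mathsf D_\cV(u)=-\sM(iu)^{-1}\sM'(iu)$. This operator is
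self-adjoint, because $\sM$ is unitary on $i\R$.

\begin{corollary}\label{cor:lower}
There is a function $b_\cV\ge0$ on $\R$ such that
\[ \mathsf D_\cV(u)\ge-b_\cV(u),\qquad
\int_y^{y+1}b_\cV(u)\,du\ll N^2(|\cV|+|y|)^{2d}. \]
\end{corollary}
\begin{proof}
For $p$ in the strip $0<\operatorname{Re}s<\sigma_0$, put
\[ B_p(s)=\theta_p\,\frac{\sin(\pi(s-p)/2\sigma_0)}{\sin(\pi(s+\bar p)/2\sigma_0)}, \]
with $\theta_p$ chosen so that $B_p(0)=1$. This function maps the strip
conformally onto the unit disc, and
$\int_y^{y+1}|B_p'(iu)|\,du\ll e^{-\pi|y-\operatorname{Im}p|/\sigma_0}$. Let $B$
be the product of the $B_p$ over the poles of $\sM$ in the strip, repeated
according to their orders. It converges by Proposition \ref{prop:poles}.

The function $\mathsf F(s)=e^{-\kappa s}B(s)\sM(s)$ is holomorphic on the closed
strip. By unitarity and \eqref{eq:right}, it has norm at most $1$ on the
boundary. Hence $\log^+\|\mathsf F\|$, extended by zero, is subharmonic on $\C$.
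The mean value inequality and Proposition \ref{prop:poles} show that it grows at
most polynomially. By the Phragm\'en--Lindel\"of principle it vanishes.

So $\mathsf F$ is a contraction in the strip and is unitary on $i\R$.
Differentiating $\|\mathsf F(x+iu)\varphi\|^2$ at $x=0$, for arbitrary
$\varphi\in\cV$, gives $\operatorname{Re}(\mathsf F^{-1}\mathsf F')(iu)\le0$. We
may therefore take $b_\cV(u)=\kappa+\sum_p|B_p'(iu)|$.
\end{proof}

\section{Absolute convergence}\label{sec:conv}
\paragraph{A uniform bound in corank one}
The next theorem provides, at the level of operators, the uniformity asked for
in \cite[Remarque 6.5]{Li3}.

\begin{theorem}\label{thm:rank1}
There is $c$ depending only on $G$ such that, for every maximal parabolic
subgroup, every level of index $N$, every block $\cV$ and every $y\in\R$,
\[ \int_y^{y+1}\|\mathsf D_\cV(u)\|_1\,du\ll\bigl(N(|\cV|+|y|)\bigr)^c . \]
\end{theorem}

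We begin with its consequence in higher corank, which also enters the proof.
Below, $c$ and $k$ denote exponents depending only on $G$, which may increase
from line to line. For a root $\beta$ of $A_M$, let $M_\beta$ be the Levi
subgroup generated by $M$ and the root subgroups for $\pm\beta$ and their
multiples.

\begin{lemma}\label{lem:higher}
Let $M\subset L$. Suppose that $L=G$, or that Theorem \ref{thm:rank1} holds for
all the covers $\tilde M_\beta$. Then
\[ \sum_\cV\int_{i\fa_L^*}\|\cM_L(\tilde P,\lambda)|_\cV\|_1\,
(|\cV|^2+\|\lambda\|^2)^{-k}\,d\lambda\ll N^c . \]
\end{lemma}
\begin{proof}
For $L=G$ this follows from \eqref{eq:count}. Otherwise we use
\cite[Theorem 2]{FLM}. It expresses $\cM_L(\tilde P,\lambda)$ as a fixed linear
combination of products
\[ \mathsf U_0\,\delta_1\,\mathsf U_1\cdots\delta_n\,\mathsf U_n,
\qquad n=\dim\fa_L . \]
Each $\mathsf U_i$ is a unitary operator $M_{Q|Q'}(\lambda)$. Each $\delta_i$ is
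the derivative of $M_{P_i|P_i'}(\lambda)$ in the single variable
$\ang{\lambda,\beta_i^\vee}$ on which it depends, where $P_i$ and $P_i'$ are
adjacent along $\beta_i$. The projections of the $\beta_i^\vee$ form a basis of
$\fa_L$. This identity is a case of the combinatorial theorem of \cite{FL}. It
uses only the multiplicativity of the operators and their dependence on one
variable across a wall, so it applies to $\tG$.

The operator $\delta_i$ is induced from its analogue for $\tilde M_{\beta_i}$.
Restrict the $\tilde K$-translates of a vector in a block with indices
$(\chi,\pi,\tau)$ to $\tilde M_{\beta_i}$. They lie in a sum of blocks $\cV'$ of
level $K_0\cap\tilde M_{\beta_i}$, whose index is at most $N$. These blocks have
the same $\pi$, and a type $\tau'$ contained in $\tau$.

The operator $\Delta$ is twice the Laplacian of $\tilde K_\infty$ minus the
Casimir element. The eigenvalue of the compact Laplacian on $\tau'$ is at most
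its eigenvalue on $\tau$, and the two Casimir eigenvalues differ by a constant.
Hence $|\cV'|\ll|\cV|$. By \eqref{eq:count} there are $O((N|\cV|)^c)$ such
blocks, and $\|\delta_i\|\ll\sum_{\cV'}\|\mathsf D_{\cV'}\|$.

Now use the $\ang{\lambda,\beta_i^\vee}$ as coordinates on $i\fa_L^*$. For every
$\lambda_0$ we get
\[ \int_{\|\lambda-\lambda_0\|\le1}\|\cM_L(\tilde P,\lambda)|_\cV\|\,d\lambda
\ll\bigl(N(|\cV|+\|\lambda_0\|)\bigr)^c . \]
Multiply by $\dim\cV$ and sum, using \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank1}]
We argue by induction on $r$; for $r=0$ there is nothing to prove. By the
induction hypothesis, Lemma \ref{lem:higher} applies to every pair $M\subset L$,
except when $M=L$ has corank one.

Let $\cV_0$ be the given block, with $\tilde K$-type $\tau$. Put
$\ell=C_1(|\cV_0|+|y|)$ with $C_1$ large. Let $h$ be the convolution of $h_\ell$
with the idempotent of $\tau$, and put $f=h*h^*$. This function is
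$\tilde K$-finite and supported in a fixed compact set, and
$\|f\|_A\ll N\ell^d$. The operator $\cI(\lambda,f)$ acts on each block $\cV$ by a
scalar $g_\cV(\lambda)$, and for every $k$
\begin{equation}\label{eq:weight}
0\le g_\cV(\lambda)\ll_k\ell^{2k}(|\cV|^2+\|\lambda\|^2)^{-k}.
\end{equation}
Moreover $g_{\cV_0}(iu\varpi)\ge1/2$ for $y\le u\le y+1$.

When $M$ has corank one, the restriction of $\cM_M(\tilde P,iu\varpi)$ to $\cV$
is a positive constant times $\mathsf D_\cV(u)$. So the terms of \eqref{eq:Li} in
which $M=L$ has corank one add up to
\[ J'_\chi=\sum_Mc_M\sum_{\cV\subset\mathcal A^2(\tilde P)_\chi}
\int_\R g_\cV(iu\varpi)\tr\mathsf D_\cV(u)\,du,\qquad c_M>0 . \]
For fixed $\chi$ this converges absolutely, by \cite[Lemme 6.8]{Li3}. Corollary
\ref{cor:coarse} bounds $\sum_\chi|J_\chi(f)|$. Lemma \ref{lem:higher} and
\eqref{eq:weight} bound the sum over $\chi$ of the absolute values of all the
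other terms of \eqref{eq:Li}. Therefore $\sum_\chi|J'_\chi|\ll(N\ell)^c$.

Corollary \ref{cor:lower} gives
\[ \|\mathsf D_\cV(u)\|_1\le\tr\mathsf D_\cV(u)+2b_\cV(u)\dim\cV . \]
Multiply by $c_Mg_\cV(iu\varpi)$, integrate, and sum over $M$ and $\cV$. The
first term on the right contributes at most $\sum_\chi|J'_\chi|$. The second
contributes $O((N\ell)^c)$, by Corollary \ref{cor:lower}, \eqref{eq:count} and
\eqref{eq:weight}. On the left all terms are non-negative, and we keep only
$\cV_0$ and the interval $[y,y+1]$.
\end{proof}

\paragraph{The fine spectral expansion}
\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\lambda\in i\fa_L^*$, the operator $M_{P|P}(w,0)$ is unitary and commutes
with $\cI(\lambda,f)$. It can thus be removed from the trace norm. The range of
$\cI(\lambda,f)$ lies in the closed span of the blocks of level $K_0$. The
composite of $\cI(\lambda,f)$ with the projection to $\cV$ has operator norm at
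most
\[ (|\cV|^2+\|\lambda\|^2)^{-k}\,\|(1+\Delta)^k*f\|_{L^1}. \]
Lemma \ref{lem:higher} now applies to all pairs $M\subset L$, and it gives
\eqref{eq:main}.

For $\tilde K$-finite $f\in C_c^\infty(\tG^1)$, we may therefore sum
\eqref{eq:Li} over $\chi$ under the integral and the trace. This is the stated
formula for $J(f)$. At each level, both sides are continuous on
$C_c^\infty(\tG^1)$, by Corollary \ref{cor:coarse} and \eqref{eq:main}. The
$\tilde K$-finite functions are dense, so the formula holds in general.
\end{proof}

\begin{remark}
The best possible form of Theorem \ref{thm:main} would bound the left side of
\eqref{eq:main} by $C_\Omega\|f\|_A$ for $f$ supported in $\Omega$. We have
proved this for the terms with $L=G$. The other terms involve products of
several operators of corank one, which Lemma \ref{lem:higher} estimates one
factor at a time. For these terms we leave the question open.
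\end{remark}

\end{document}
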